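# Exponential factors and o-minimality of solutions of analytic differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rolin, Sanz and Schäfke proved that a solution of an irregular singular analytic system with an asymptotic expansion generates an o-minimal, model complete structure if the eigenvalues have distinct arguments and enough Stokes multipliers are nonzero. We replace these hypotheses by necessary and sufficient conditions, in every dimension. For any invertible linear part, the structure is o-minimal and polynomially bounded exactly when finitely many explicit curves are quasi-analytic. Under a non-resonance condition on the eigenvalues, and with no Stokes hypothesis, it is o-minimal exactly when the solution is non-oscillating. For distinct arguments and Poincaré rank at least two, this non-resonance condition is optimal.

## 1. Introduction

Let $A$ be real analytic near $0\in\mathbb R^{1+r}$, with $A(0,0)=0$, and let $p\ge1$. Throughout, $H:(0,\varepsilon]\to\mathbb R^r$ is a solution of
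$$x^{p+1}y'=A(x,y)\tag{1}$$
with an asymptotic expansion $\widehat H\in x\mathbb R[[x]]^r$. We ask when the structure $\mathbb R_{an,H}$, generated by $H$ and the restricted analytic functions, is o-minimal.

The main theorem of [RSS] gives o-minimality and model completeness under two hypotheses:

- (a) the eigenvalues $\lambda_j$ of $A_0=\partial_yA(0,0)$ are nonzero and have distinct arguments;
- (b) each eigenvalue carries a nonzero Stokes multiplier of $\widehat H$.

Le Gal, Sanz and Speissegger [LSS] reached the same conclusion for interlaced pencils with $r=2$, again through the Stokes phenomenon. Le Gal, Matusinski and Sanz [LMS] introduced regular separation and related it to the smallest subanalytic set containing a formal curve.

We dispense with (b) and determine what can be said without it. Under (a), the structure is o-minimal and polynomially bounded if and only if $H$ is quasi-analytic, and it is then model complete. Without (a), the same holds for any invertible $A_0$ once $H$ is replaced by finitely many explicit curves $(H\circ P_1,\dots,H\circ P_s)$, $s\le r$. We then treat solutions that contain a real exponential, and find the condition on the eigenvalues under which non-oscillation alone implies o-minimality.

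Summability is not used in the proofs of these criteria. The main observation is that a minimal failure of quasi-analyticity among the curves $H\circ P_l$ forces their linearized equations to share a decaying exponential factor. From [RSS] we take the reduction of o-minimality to strong quasi-analyticity and a transport lemma. The use of the smallest analytic set containing a formal curve comes from [LMS]. For solutions containing an exponential we combine Lion's criterion [Li], Khovanskii's Rolle argument [Kh] and nonstandard regular zeros, in the tradition of [Wi]. The same three tools are combined in [CKP] for a different problem.

Section 2 contains the statements and examples. Section 3 treats the polynomially bounded case. Section 4 proves a criterion of o-minimality by approximation, and Section 5 verifies it for non-oscillating solutions.

## 2. Results

### 2.1 Preliminaries

Germs are taken at $0^+$, and "subanalytic" means globally subanalytic. A germ $Y$ is *non-oscillating* if $(x,Y(x))$ is ultimately inside or ultimately outside each subanalytic set. This is necessary for o-minimality. It is a priori stronger than the notion in [RSS], which tests analytic functions only.

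Let $\mathbb P$ be the field of real formal Puiseux series. A germ is *expansible* if it has an asymptotic expansion in $\mathbb P$, and *flat* if this expansion is zero. A *substitution* is a convergent Puiseux series that is positive and tends to $0$.

A *tube* around $\widehat Y\in\mathbb P^r$ is a set $\{0<x<\delta,\ |y-J(x)|<\delta x^N\}$, where $J$ is a vector of Puiseux polynomials and $\widehat Y-J=o(x^N)$. Let $\mathcal O(\widehat Y)$ be the ring of functions which, on some tube, have the form
$$x^{-M}F\big(x^{1/m},(y-J)/x^N\big),\qquad F\text{ analytic at }0.$$
Functions that agree on a tube are identified. If $Y\sim\widehat Y$ and $f\in\mathcal O(\widehat Y)$, then $f(x,Y)\sim f(x,\widehat Y)$.

We call $f$ a *relation* if $f(x,\widehat Y)=0$, and we call $\widehat Y$ *free* if it has no nonzero relation. The germ $Y$ is *quasi-analytic* if $f(x,Y)=0$ for every relation $f$. This is the regular separation of [LMS] with respect to $\mathbb R_{an}$. It is *strongly quasi-analytic* if $(Y\circ P_1,\dots,Y\circ P_n)$ is quasi-analytic for all substitutions $P_l$. This implies condition (SQA) of [RSS].

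By the Hukuhara–Turrittin theorem [Wa], a linear system $z'=\widehat Bz$ over $\mathbb P$ is equivalent over $\mathbb P[i]$ to
$$\zeta'=(Q'+C/x)\zeta,\qquad Q=\operatorname{diag}(q_j).\tag{2}$$
Here $C$ is constant and commutes with $Q$, and the $q_j$ are polynomials in some $x^{-1/m}$ without constant term. We call the $q_j$ the *factors*. The factors of a differential module are those of a submodule together with those of the quotient.

The *order* of a factor is its pole order. A factor $q$ is *decaying* if $\operatorname{Re}q\to-\infty$. Two factors $q,\tilde q$ are *similar* if $\tilde q\circ P-q$ is bounded for some substitution $P$. The leading coefficients of similar factors have the same argument.

The *factors of $H$* are those of $x^{p+1}z'=\partial_yA(x,\widehat H)z$. If $A_0$ is invertible, they are $q_j=-\lambda_j/(px^p)+\cdots$.

We use three known results.

**Fact A** ([RSS, Theorem 2.2]; for polynomial boundedness see [RSW] and [LSS, §3]). *If $H$ is strongly quasi-analytic, then $\mathbb R_{an,H}$ is o-minimal, model complete and polynomially bounded.*

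**Fact B** ([RSS, Lemma 3.1]). *For each $L$ there is an analytic $S$ with $H(x+x^{p+1}z)=S(z,x,H(x))$ for $|z|\le L$ and small $x>0$.*

**Fact C** ([Ku], [LS]). *Even if $A$ is only $C^\infty$, every formal solution of (1) without constant term is the expansion of a solution.*

### 2.2 Statement of the results

Let $q$ be a decaying factor of $H$, and let $\tilde q_1=q,\dots,\tilde q_s$ be the distinct factors of $H$ similar to $q$. Choose substitutions $P_1=x,\dots,P_s$ such that $\tilde q_j\circ P_j-q$ is bounded, and put
$$H^q=(H\circ P_1,\dots,H\circ P_s).$$
For example, if $p=1$ and $A_0$ is diagonalizable, the $P_j$ are dilations by the positive ratios of eigenvalues.

**Theorem 2.1.** *Assume that every decaying factor of $H$ has the largest order among the factors of $H$. This holds whenever $A_0$ is invertible. The following are equivalent:*

1. *$\mathbb R_{an,H}$ is o-minimal and polynomially bounded;*
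2. *$H$ is strongly quasi-analytic;*
3. *$H^q$ is quasi-analytic for each decaying factor $q$.*

*They imply model completeness. If no decaying factor is real, they are also equivalent to each of:*

4. *$\mathbb R_{an,H}$ is o-minimal;*
5. *$H^q$ is non-oscillating for each decaying factor $q$.*

The next theorem allows structures that are not polynomially bounded.

**Theorem 2.2.** *Assume that $H$ has at most one real decaying factor $q$, counted with multiplicity, and put $q=0$ if there is none. Let $\mathcal E=\{q_j-nq: 1\le j\le r,\ n\ge0\}$. Assume that the order of each decaying element of $\mathcal E$ is the largest order of the $q_j$, and that no two distinct decaying elements are similar. Then $\mathbb R_{an,H}$ is o-minimal if and only if $H$ is non-oscillating.*

Under (a) there is at most one positive eigenvalue $\lambda$. Consider the following condition, in which only $n=0$ is allowed if there is no such $\lambda$.

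> **(R)** The nonzero numbers $\lambda_j-n\lambda$, $n\ge0$, in the closed right half-plane have distinct arguments for distinct pairs $(j,n)$.

**Theorem 2.3.** *Assume (a).*

1. *$\mathbb R_{an,H}$ is o-minimal and polynomially bounded if and only if $H$ is quasi-analytic. It is then model complete.*
2. *If (R) holds, $\mathbb R_{an,H}$ is o-minimal if and only if $H$ is non-oscillating.*
3. *If (R) fails and $p\ge2$, some system with the same $p$ and the same eigenvalues has a non-oscillating solution, with an asymptotic expansion, that is definable in no o-minimal structure.*

Part 1 follows from Theorem 2.1, since $H^q=H$ for all $q$. Part 2 follows from Theorem 2.2 by comparing leading coefficients. Part 3 is proved in §2.3. Hypotheses (a) and (b) together make $\widehat H$ free, by [RSS, Theorem 2.4′], so the main theorem of [RSS] is a special case of part 1.

Theorem 2.2 rests on the following criterion.

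**Theorem 2.4.** *Let $w=e^qx^\alpha$, where $\alpha\in\mathbb R$ and $q$ is a real decaying polynomial of order $p$ in some $x^{-1/m}$. Let $\mathcal R$ be a polynomially bounded o-minimal expansion of $\mathbb R_{an}$. Suppose that for each $N$ there is an $\mathcal R$-definable $C^\infty$ map $h_N$, on an open set containing $(x,w(x))$ for small $x$, such that $H_N(x)=h_N(x,w(x))$ satisfies*
$$|H-H_N|+|H'-H_N'|\le w^N\quad\text{for small }x.$$
*Then $\mathbb R_{an,H}$ is o-minimal.*

### 2.3 Examples and applications

**Example 2.5.** Let $\mu$ be non-real with $\operatorname{Re}\mu>0$, and let $f$ be any complex-valued real analytic germ. Consider
$$x^2w'=w,\qquad x^2z'=\mu z-x+wf(x,w,z,\bar z),\qquad (w,z)\in\mathbb R\times\mathbb C.$$
The formal solution $(0,\widehat z)$ lies in the invariant plane $w=0$, so (b) fails.

For any solution tending to $0$, we have $w=ce^{-1/x}$, and variation of constants gives $z\sim\widehat z$. The series $\widehat z$ diverges, so it is free by [RSS, Corollary 2.10]. By Lemma 3.1, each subanalytic function of $(x,z(x))$ is zero or has the size of a power of $x$. Hence $(w,z)$ is non-oscillating, and *every* such solution generates an o-minimal structure. This structure is polynomially bounded exactly when $c=0$.

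**Proof of Theorem 2.3(3).** If (R) fails, then $\lambda$ exists and
$$\lambda_j-n\lambda=c\nu,\qquad \nu=\lambda_k-m\lambda,\qquad c>0,\quad\operatorname{Re}\nu\ge0,$$
with $(j,n)\ne(k,m)$. By (a), $\nu$ is not real. Comparing imaginary parts then gives $j\ne k$. Thus $\lambda,\lambda_j,\bar\lambda_j,\lambda_k,\bar\lambda_k$ are distinct. In particular, (R) follows from (a) when $r\le4$.

The operator $x^{p+1}\partial_x-\nu-x$ has index $-p$ on $\mathbb C\{x\}$ [Ma]. So there is $b\in x\mathbb C\{x\}$ such that
$$x^{p+1}E'=(\nu+x)E+b$$
has a divergent formal solution $\widehat E$. Let $E\sim\widehat E$ be a solution, and let $\widetilde E=E+h$, where
$$h=\exp\Big(-\frac{\nu}{px^p}-\frac1{(p-1)x^{p-1}}\Big).$$
Then $\widetilde E$ is another solution with the same expansion.

Put $P=c^{-1/p}x$ if $c\ne1$, and $P=x+x^2$ if $c=1$. By [RSS, Corollary 2.10], $\widehat E$ is strongly analytically transcendental, so the real and imaginary parts of $(\widehat E,\widehat E\circ P)$ form a free tuple. (A relation involving a fractional power of $x$ splits into relations without one.)

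Let $w=e^{-\lambda/(px^p)}$. By Lemmas 3.1 and 3.4, the germ
$$H=\big(w,\ w^mE,\ w^n\,\widetilde E\circ P,\ 0,\dots,0\big)$$
is non-oscillating. Its nonzero components solve a system (1) with the five eigenvalues above. We add a constant linear system to supply the remaining eigenvalues. Finally, $H$ defines $\operatorname{Re}h$, which has infinitely many isolated zeros. ∎

### 2.4 Open questions

We do not obtain a criterion of o-minimality for all systems. The natural candidate is that every curve $(H\circ P_1,\dots,H\circ P_n)$ be non-oscillating. This is always necessary. Our theorems show that it is sufficient under the hypotheses of Theorem 2.2, and under those of Theorem 2.1 when no decaying factor is real. We do not know whether it suffices in general, even under (a) when (R) fails. We make no claim of model completeness outside the polynomially bounded case.

## 3. Quasi-analyticity and exponential factors

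### 3.1 Some generalities

**Lemma 3.1.** *Write $\widehat Y=(\widehat U,\widehat V)$, where $\widehat U$ is a maximal free subtuple.*

1. *We have $\widehat V=g(x,\widehat U)$, with $g$ having components in $\mathcal O(\widehat U)$. The components of $d=v-g(x,u)$ generate the ideal of relations.*
2. *If $Y$ is quasi-analytic, each subanalytic function of $(x,Y(x))$ is zero or asymptotic to a nonzero multiple of a power of $x$. In particular, $Y$ is non-oscillating.*

*Proof.* (1) We find $g$ one component at a time, so assume $v$ is scalar, and take a relation $f\ne0$. If all $\partial_v^kf$ were relations, the Taylor coefficients of $f$ in the last tube coordinate would be relations of $\widehat U$, and $f$ would vanish. So we may assume that $\partial_vf$ is not a relation.

In tube coordinates $f$ becomes an analytic $F(\xi,\zeta,\eta)$, and $\partial_\eta F$ has some finite order $e$ along the formal curve $(\widehat\zeta,\widehat\eta)$. Let $J_1,J_2$ be the jets of this curve of order $2e+2$. Substitute $\zeta=J_1+\xi^{2e+2}\zeta_1$ and $\eta=J_2+\xi^{e+1}\eta_1$. Then $F/\xi^{2e+1}=c\eta_1+O(\xi)$ with $c\neq0$, and the implicit function theorem gives $g$.

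By freeness, every relation vanishes identically on the graph of $g$. It therefore lies in the ideal generated by $d$.

(2) A nonzero element of $\mathcal O(\widehat U)$ is a power of $x$ times an analytic unit on a thin enough tube. By induction, any term built from restricted analytic functions and division agrees on a tube with an element of $\mathcal O(\widehat U)$. The quantifier elimination of [DD] then shows that each subanalytic set contains or misses a tube, so $U$ is non-oscillating.

Apply the same argument to a subanalytic function $\varphi(x,u)$. By the same quantifier elimination, its graph lies in a finite union of zero sets of such terms; equivalently [DMM], $\varphi$ is given piecewise by terms in which roots are also allowed. Roots of a power of $x$ times a positive unit belong to $\mathcal O(\widehat U)$, so $\varphi$ agrees on a tube with an element of $\mathcal O(\widehat U)$. Since $V=g(x,U)$, the claim follows. ∎

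Call $Y$ *admissible* if it is expansible and solves $y'=F(x,y)$ with $F\in\mathcal O(\widehat Y)^r$. Then $\widehat Y$ is a formal solution. Let $\mathcal M$ be the differential module of $z'=\partial_yF(x,\widehat Y)z$.

The derivative of $d$ along the system is again a vector of relations. So it equals $Bd$, where $B$ has entries in $\mathcal O(\widehat Y)$. Differentiating this identity in $y$ shows that
$$\mathcal T=\ker\partial_yd(x,\widehat Y)$$
is a submodule, and that $\mathcal N=\mathcal M/\mathcal T$ is the module of $z'=B(x,\widehat Y)z$. The module $\mathcal T$ is the common kernel of the differentials of all relations, so it does not depend on the choice of $\widehat U$.

The *deviation* $D=d(x,Y)$ is flat and satisfies
$$D'=B(x,Y)D.\tag{3}$$
It vanishes if and only if $Y$ is quasi-analytic.

**Lemma 3.2.** *Suppose that the factors of an admissible $Y$ have order at most $\kappa$, where $\kappa>0$ is rational. A change of variables $y=J+x^NG(x)\zeta$, $x=\xi^m$, with real Puiseux polynomial $J$ and $G$, gives a system (1) with $p=m\kappa$ and a solution tending to $0$.*

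*Proof.* Take a basis in which $\mathcal M$ has the form (2). The real and imaginary parts of its vectors span a lattice over some $\mathbb R[[x^{1/m}]]$, stable under $x^{\kappa+1}$ times the connection. Let $G$ be a long truncation of a basis of this lattice. In the new variables the linear terms are $O(x^{-\kappa-1})$. The nonlinear terms have no pole if $N$ is large, and the constant term has none if $J$ is a long enough truncation of $\widehat Y$. ∎

These changes preserve all the properties under discussion.

### 3.2 The common factor

**Proposition 3.3.** *Let $Y$ be admissible and not quasi-analytic. Let $Y^1,\dots,Y^n$, $n\ge0$, be quasi-analytic subtuples, each solving a closed subsystem. Let $\mathcal K_l\subset\mathcal M$ be the kernel of the projection onto the coordinates of $Y^l$. Then some decaying factor of $\mathcal N$ is a factor of every $\mathcal K_l$.*

*Proof.* Let $d_l$ generate the relations of $\widehat Y^l$. Then $d_l=C_ld$ for a matrix $C_l$ over $\mathcal O(\widehat Y)$. Since $Y^l$ is quasi-analytic,
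$$C_l(x,Y)D=0.\tag{4}$$

A maximal free subtuple of $\widehat Y^l$ extends to one of $\widehat Y$. So $\mathcal T$ projects onto the corresponding module of $Y^l$, which means that $\ker\partial_yd_l(x,\widehat Y)=\mathcal T+\mathcal K_l$. Consequently the kernel of $C_l(x,\widehat Y)$ on $\mathcal N$ is the submodule $(\mathcal T+\mathcal K_l)/\mathcal T$, a quotient of $\mathcal K_l$. Let $\mathcal N_0$ be the intersection of these kernels. It suffices to show that $\mathcal N_0$ has a decaying factor.

Choose a complex basis of $\mathcal N$ whose first vectors put $\mathcal N_0$ in the form (2). Realize it by smooth germs using Borel's lemma, and write $D=(D_0,D_1)$ in this basis. In (4), stacked over all $l$, the block acting on $D_0$ is flat, and the block acting on $D_1$ has an injective expansion. Hence $|D_1|\le\phi|D_0|$ with $\phi$ flat.

By (3), $D$ does not vanish for small $x$. So $D_0$ does not vanish either, and
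$$D_0'=Q'D_0+O(|D_0|/x).$$
If no entry of $Q$ is decaying, then $\operatorname{Re}Q'\le0$ and $(\log|D_0|)'\le C/x$. This gives $|D_0|\ge cx^C$, contradicting flatness. ∎

### 3.3 Non-oscillating solutions

If $Y$ is admissible and non-oscillating, the germs $f(x,Y(x))$ with $f$ subanalytic form a Hardy field. Indeed, the curve ultimately stays in one cell on which $f$ is $C^1$, and its tangent vector is a subanalytic function of the point.

**Lemma 3.4.** *In this situation, $(Y,w)$ is non-oscillating for every $w=e^qx^\alpha$ with $q$ a real Puiseux polynomial in $1/x$ and $\alpha\in\mathbb R$.*

*Proof.* By cell decomposition, it suffices to compare $w$ with a positive germ $g(x,Y(x))$, where $g$ is subanalytic. The derivative of $\log g(x,Y)-\log w$ belongs to the Hardy field. So this difference is ultimately constant or strictly monotone, and its sign is ultimately constant. ∎

**Lemma 3.5.** *Let $\mathcal H$ be a Hardy field containing the Puiseux polynomials, and let $B$ be an expansible matrix. There is $k$, depending only on $\widehat B$, with the following property. If $V\ne0$ has components in $\mathcal H[i]$ and $V'-BV=O(x^k|V|)$, then $\log|V|=\mu+O(\log x)$ for a real factor $\mu$ of $\widehat B$.*

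*Proof.* Let $G$ be a long truncation of the transformation leading to (2). For large $k$, the vector $\zeta=G^{-1}V$ satisfies $\zeta'=Q'\zeta+O(|\zeta|/x)$. One component $\zeta_j$ ultimately has maximal modulus, so $\zeta_j'/\zeta_j=q_j'+O(1/x)$. Its real and imaginary parts have ultimately constant signs. Hence $\arg\zeta_j=\operatorname{Im}q_j+O(\log x)$ is bounded, and $q_j$ is real. ∎

Applied to (3), this gives:

$(*)$ *If $Y$ is admissible, non-oscillating and not quasi-analytic, then $\mathcal N$ has a real decaying factor.*

### 3.4 Proof of Theorem 2.1

Fact A gives 2 ⇒ 1 and model completeness. For 1 ⇒ 2, the deviation of any tuple $(H\circ P_l)_l$ is definable and flat, hence zero. The implication 2 ⇒ 3 is immediate.

Assume 3. If $H$ has a decaying factor, Lemma 3.2 lets us suppose that all decaying factors have order $p$. Suppose that 2 fails, and take a tuple $Y=(H\circ R_1,\dots,H\circ R_n)$ that is not quasi-analytic, with $n$ minimal. After reparametrization, $R_1=x$.

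Apply Proposition 3.3 to the $n$ subtuples obtained by omitting one block. The module $\mathcal K_l$ is that of $H\circ R_l$, whose factors are the polar parts of the $q_j\circ R_l$. So there are a decaying factor $q$ of $H$ and, for each $l$, a factor $\tilde q_{j(l)}$ of $H$ such that $\tilde q_{j(l)}\circ R_l-q$ is bounded.

With $P=P_{j(l)}$ as in the definition of $H^q$, the difference $\tilde q_{j(l)}\circ R_l-\tilde q_{j(l)}\circ P$ is bounded. Comparing leading terms gives $R_l\sim P$. Since $\tilde q_{j(l)}'$ has a pole of order $p+1$, we get $R_l-P=O(P^{p+1})$.

By Fact B, $H\circ R_l$ is obtained from $H\circ P$ by a map with components in $\mathcal O(\widehat H\circ P)$. So $Y$ is obtained in this way from $H^q$, and is quasi-analytic. This contradiction proves 3 ⇒ 2.

Finally, 1 ⇒ 4 ⇒ 5 are clear. If no decaying factor of $H$ is real, the same holds for each $H^q$, and $(*)$ gives 5 ⇒ 3. ∎

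## 4. Approximation and o-minimality

This section proves Theorem 2.4. "Definable" refers to $\mathcal R$. We shrink $\varepsilon$ so that $A$ is restricted analytic on a box containing the graph of $H$ in its interior. We use $C^k$ cell decomposition, and the existence of definable $C^k$ functions with a prescribed closed zero set [DM].

### 4.1 Varieties

For $u\in\mathbb R^d$, put $\Lambda(u)=(u,H(u_1),\dots,H(u_n))$. An *$n$-variety* is a set
$$X=\{u:\Lambda(u)\in\Omega,\ f(\Lambda(u))=0\}.$$
Here $\Omega$ is open and definable, $0<u_l<\varepsilon$ on $\Omega$ for $l\le n$, $f$ is definable, and $f\circ\Lambda$ is a submersion along $X$. An *$n^+$-variety* is defined in the same way, with $w(u_{n+1})$ appended to $\Lambda$ and $0<u_{n+1}<\varepsilon$.

By the differential equations, the derivatives of $f\circ\Lambda$ have the same form as $f\circ\Lambda$. Strict inequalities involving them can therefore be included in $\Omega$.

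The maps $f$ are of class $C^k$, with $k$ finite and large enough for the statement at hand. Each construction below loses a bounded number of derivatives. We shall prove by induction:

> $(F_n)$ Every $n$-variety of dimension zero is finite.

The statement $(F_0)$ follows from o-minimality of $\mathcal R$.

**Lemma 4.1.** *Assume $(F_n)$. Every $n^+$-variety has finitely many components. If $\inf u_{n+1}=0$ on a component $W$, then $W$ contains a $C^1$ path along which all coordinates are monotone and $u_{n+1}\to0$.*

*Proof.* First, for either kind of variety, finiteness in dimension zero implies finiteness of the number of components. Choose a definable $\theta$ vanishing exactly outside $\Omega$, and add a variable $s$ and the equation $s\,\theta(\Lambda(u))=1$. This makes $X$ closed. For generic $c$, the function $|u-c|^2$ is a Morse function on $X$, with a minimum on each component. Its critical points, with their Lagrange multipliers, form a variety of dimension zero of the same kind.

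Next let $X$ be an $n^+$-variety of dimension zero. Replace $w(u_{n+1})$ by a new variable $z>0$. The regular solutions form an $n$-variety of dimension one. Let $\Gamma$ be its open subvariety on which $\log z-\log w(u_{n+1})$ has nonzero differential. It is an $n$-variety because $w'/w$ is definable, and it contains the lift of $X$. By Rolle's theorem, each of its finitely many components contains at most one point of this lift. This proves the first assertion.

For the second, restrict to the subvariety where $du_{n+1}\ne0$. One of its components $W'\subset W$ still has $\inf u_{n+1}=0$. Make the subvariety closed as above. By Sard's theorem, for generic $c$ the critical points of $|u-c|^2$ on the fibres of $u_{n+1}$, with their multipliers, form an $n^+$-variety of dimension one. Its projection meets every nonempty fibre of $W'$.

One of its components therefore lies over $W'$ and has $\inf u_{n+1}=0$. On this curve, the set where a given coordinate has nonzero differential has finitely many components. So all coordinates are monotone near the ends, and one end gives the path. ∎

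### 4.2 A lifting lemma

We work in an ultrapower ${}^*\mathbb R$. For $\bar x=(x_1,\dots,x_n)$, put $a(\bar x)=(x_l,H(x_l))_{l\le n}$, and let $K(\bar x)$ be the definable closure of $a(\bar x)$.

Fix a tuple $\bar x_*$ of positive infinitesimals whose last entry is the smallest, and put $t_*=w(x_{*n})$. A number is *negligible* if its modulus is less than $t_*^N$ for all $N\in\mathbb N$.

**Lemma 4.2.** *Assume $(F_{n-1})$. There is $\bar x^0$ such that $\bar x^0-\bar x_*$ is negligible and $K(\bar x^0)$ has no nonzero negligible element.*

*Proof.* **Step 1.** Choose a bounded definable set $Z$, of least dimension, such that ${}^*Z$ contains a point at negligible distance from $a(\bar x_*)$. We claim that the definable closure of any such point $b$ has no nonzero negligible element.

Suppose $g(b)\ne0$ with $g$ definable. Place $b$ in a cell $Z'\subset Z$ on which $g$ is continuous and does not vanish. The frontier of $Z'$ has smaller dimension, so its distance $\rho$ to $b$ is not negligible. The minimum of $|g|$ on the points of $Z'$ at distance at least $s$ from the frontier is a positive definable function of $s$. By polynomial boundedness it exceeds a power of $s$ for small $s$. So $g(b)$ is not negligible, which proves the claim.

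It now suffices to find $\bar x^0$, negligibly close to $\bar x_*$, with $a(\bar x^0)\in{}^*Z$.

**Step 2.** Let $\xi_l=\partial_{x_l}+x_l^{-p-1}A(x_l,y_l)\partial_{y_l}$, so that $\partial a/\partial x_l=\xi_l(a)$. After a partition, we may assume that $Z$ is a $C^k$ cell, parametrized by the inverse $\beta:U\to Z$ of a coordinate projection. We may also assume that the spaces
$$T_{\beta(v)}Z+\operatorname{span}\big(\xi_1(\beta(v)),\dots,\xi_n(\beta(v))\big)$$
have a definable $C^k$ basis $(e_i(v))$. For $z=(\bar x,v)$, put
$$\Phi_i(z)=\langle a(\bar x)-\beta(v),e_i(v)\rangle,\qquad \Delta(z)=|a(\bar x)-\beta(v)|.$$
On $\{\Phi=0\}$, the vector $a-\beta$ is orthogonal to $TZ$ and to all $\xi_l(\beta)$. Hence
$$\tfrac12d(\Delta^2)=\sum_l\langle a-\beta,\ \xi_l(a)-\xi_l(\beta)\rangle\,dx_l.$$
Since $A(x,H(x))=O(x)$, wherever $\Delta$ is small compared with all the $x_l$ we obtain
$$|d(\Delta^2)|\le C_0\,\Delta^2\sum_lx_l^{-p-1}|dx_l|\quad\text{on }\{\Phi=0\}.\tag{5}$$
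The constant $C_0$ depends only on the system and on $H$.

**Step 3.** Let $b=\beta(v_*)$ and $z_*=(\bar x_*,v_*)$. Where $\Delta=0$, the differential $d\Phi$ equals
$$\Theta(v):(\dot x,\dot v)\mapsto\Big(\big\langle\textstyle\sum_l\dot x_l\xi_l(\beta(v))-d\beta(\dot v),\,e_i(v)\big\rangle\Big)_i.$$
This linear map is surjective and depends definably on $v$. Split the coordinates as $z=(z',z'')$ so that the block $\Theta''(v_*)$ is invertible.

Write $t=w(x_n)$. By Step 1, there is $C\in\mathbb N$ such that the following open conditions hold at $z_*$, and at all points within a large enough power of $t_*$ from it:

- $x_n/2<x_l<\varepsilon/2$ for all $l$, and $\|\Theta''(v)^{-1}\|<t^{-C}$;
- the closed ball of radius $t^C$ about $v$ lies in $U$, and on this ball $\beta$ and the $e_i$ have $C^2$ norm less than $t^{-C}$.

Below, $C'$ denotes constants independent of $N$, and $N$ is large compared with them. Define $a_N$ and $\Phi_N$ by replacing $H(x_n)$ with $H_{2N}(x_n)$. For a small real $\delta>0$, let $X_N$ be the set of $z$ satisfying the conditions above and
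$$x_n<\delta,\qquad\Phi_N(z)=0,\qquad|a_N(\bar x)-\beta(v)|<t^N.$$
On $X_N$, both $d\Phi_N$ and $d\Phi$ are within $t^{N-C'}$ of $\Theta(v)$. In particular, $X_N$ is an $(n-1)^+$-variety.

Within distance $t^{C'}$ of a point $z\in X_N$, the maps $\Phi$ and $\Phi_N$ differ by at most $t^{2N-C'}$ in $C^1$ norm. Newton's method in $z''$ gives a unique zero $\pi(z)$ of $\Phi$ there with the same $z'$. The map $\pi$ is $C^1$. Solving $d\Phi=0$ and $d\Phi_N=0$ for $\dot z''$, we get, for $\dot z$ tangent to $X_N$,
$$|\pi(z)-z|\le t^{2N-C'},\qquad|d\pi(\dot z)-\dot z|\le t^{2N-C'}|\dot z|,\qquad\Delta(\pi(z))\le2t^N.\tag{6}$$

**Step 4.** We show that $\Delta\circ\pi=0$ on every component $W$ of $X_N$ with $\inf x_n=0$. By (5), either $\Delta\circ\pi$ vanishes identically on $W$ or it vanishes nowhere.

In the second case, integrate (5) along the image under $\pi$ of the path given by Lemma 4.1. The coordinates of the path are bounded and monotone, and $x_l>x_n/2$. Therefore
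$$\int\sum_l x_l^{-p-1}|dx_l|=O(x_n^{-p})=O(\log(1/t)).$$
By (6), passing to the image changes this integral by at most a factor $2$ and a bounded term. So $\Delta\circ\pi\ge c\,t^{C_1}$ along the path, with $c>0$ and $C_1$ independent of $N$. For $N>C_1$ this contradicts (6).

**Step 5.** Apply Newton's method in $z''$ at $z_*$. It gives a zero $z^0=(\bar x^0,v^0)$ of $\Phi$ at negligible distance. It also gives a point $z_N\in{}^*X_N$ at distance at most $t_*^{2N-C'}$. By uniqueness, $\pi(z_N)=z^0$.

Since $X_N$ has finitely many components, $z_N$ lies in ${}^*W$ for one of them. Its coordinate $x_n$ is infinitesimal, so $\inf_W x_n=0$. By Step 4, $\Delta(z^0)=0$, that is, $a(\bar x^0)\in{}^*Z$. ∎

### 4.3 Proof of Theorem 2.4

Assume $(F_{n-1})$, and suppose that an $n$-variety $X$ of dimension zero is infinite. Then ${}^*X$ has a nonstandard point $u$. Put $\bar x_*=(u_1,\dots,u_n)$.

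If some entry of $\bar x_*$ is not infinitesimal, then $H$ is restricted analytic near its standard part. So $u$ lies on an $(n-1)$-variety of dimension zero, which is impossible. Hence all entries are infinitesimal, and we may assume that the last is the smallest.

Take $\bar x^0$ from Lemma 4.2. By Fact B,
$$H(x)=S\big((x-x_l^0)/(x_l^0)^{p+1},\,x_l^0,\,H(x_l^0)\big)\quad\text{for }|x-x_l^0|\le(x_l^0)^{p+1}.$$
Thus $u$ is an isolated solution of a system definable over $K(\bar x^0)$. By o-minimality, $u$ and $\Lambda(u)$ have their coordinates in $K(\bar x^0)$.

This field has no nonzero negligible element. So, for some $C$, the inverse Jacobian matrix at $u$ is bounded by $t_*^{-C}$, the ball of radius $t_*^C$ about $\Lambda(u)$ lies in ${}^*\Omega$, and $f$ has $C^2$ norm at most $t_*^{-C}$ on this ball.

Replace $H(u_n)$ by $H_N(u_n)$ with $N$ large. Newton's method gives a regular zero of the new system whose $n$-th coordinate is a positive infinitesimal. This is a nonstandard point of an $(n-1)^+$-variety of dimension zero, contrary to Lemma 4.1. So $(F_n)$ holds for all $n$.

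We conclude with Lion's theorem [Li]:

> Let $\mathfrak F_d$, $d\geq1$, be algebras of analytic functions on $\mathbb R^d$ containing the affine functions. Suppose that the family is closed under partial derivatives, affine substitutions and inversion of nowhere vanishing functions. If each map in $(\mathfrak F_d)^d$ has finitely many regular zeros, then the family generates an o-minimal structure.

Let $\psi:\mathbb R\to(0,\varepsilon)$ be a semialgebraic analytic diffeomorphism. Take for $\mathfrak F_d$ the functions
$$f\big(u,H(\psi(\ell_1(u))),\dots,H(\psi(\ell_n(u)))\big).$$
Here the $\ell_l$ are affine, and $f$ is subanalytic and analytic on an open subanalytic set containing all the points at which it is evaluated. The closure properties are clear. After we introduce the variables $x_l=\psi(\ell_l(u))$, the regular zeros form an $n$-variety of dimension zero, so they are finite in number. The structure generated defines $H$ and all restricted analytic functions. ∎

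## 5. Approximation of non-oscillating solutions

We prove Theorem 2.2. Only sufficiency needs proof, so let $H$ be non-oscillating.

By hypothesis, $H^{q_j}=H$ for each decaying factor $q_j$. If $H$ is quasi-analytic, Theorem 2.1 applies. Assume it is not. By $(*)$, $q$ is nonzero and is a factor of $\mathcal N$.

By Lemma 3.2, we may assume that all elements of $\mathcal E$ have order at most $p$ and that the decaying ones have order $p$. Moreover, $q$ is the only real decaying element of $\mathcal E$: if $q_j-nq$ is real and decaying, then so is $q_j$, which forces $q_j=q$ and $n=0$.

Since $q$ is real and simple, the linearized system has a formal solution $e^qx^\alpha\widehat v$ with $\alpha\in\mathbb R$ and $0\neq\widehat v\in\mathbb P^r$. Put $w=e^qx^\alpha$ and $\omega=w'/w$. By Lemma 3.4, the subanalytic functions of $(x,H,w)$ form a Hardy field $\mathcal H$.

### 5.1 Removing the decaying normal directions

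A *chart* is an expansible germ $y$, with components in $\mathcal H$, such that
$$y'=F(x,w,y),\qquad H=\Psi(x,w,y),$$
where $F$ and $\Psi$ have components in $\mathcal O(0,\widehat y)$. The series $\widehat y$ solves $y'=F(x,0,y)$, and we attach to this system the modules $\mathcal M,\mathcal T,\mathcal N$ of §3.1.

**Lemma 5.1.** *There is a chart for which the factors of $\mathcal M$ lie in $\mathcal E\setminus\{q\}$ and $\mathcal N$ has no decaying factor.*

*Proof.* Start with $y=H$, and repeat the following construction.

Write $y=(u,v)$ and $d=v-g(x,u)$ as in Lemma 3.1. The derivative of $d$ along the full system has the form $Bd+wb$, with $B$ over $\mathcal O(\widehat y)$ and $b$ over $\mathcal O(0,\widehat y)$. At the first step, $b=0$. The germ $V=d(x,y)/w$ has components in $\mathcal H$ and satisfies
$$V'=(B-\omega)V+b.\tag{7}$$

*The germ $V$ is bounded by a power of $1/x$.* Otherwise Lemma 3.5 gives $\log|V|=\mu-q+O(\log x)$ for a real factor $\mu$ of $\mathcal N$. Since $wV$ is flat, $\mu$ is decaying. So $\mu=q$, and the bound holds after all.

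*The germ $V$ is expansible.* After the first step, $q$ is no longer a factor of $\mathcal M$, as we check below. Then $\widehat B-\omega$ has no zero factor, and (2) shows that (7) has a unique formal solution $\widehat V$. At the first step we take $\widehat V=0$. The zero factor is then simple, and by the choice of $\alpha$ its block in (2) can be taken to be $\zeta_0'=0$.

Let $G$ be a long truncation of the transformation to (2), and let $J$ be a long truncation of $\widehat V$. Write $G^{-1}(V-J)=(\zeta_0,\zeta_1)$, where $\zeta_0$ is present only at the first step. Then
$$\zeta_0'=O(x^L),\qquad\zeta_1'=(Q_1'+C_1/x)\zeta_1+O(x^L),$$
with $L$ as large as we like. So $\zeta_0=c+O(x^L)$, where $c$ does not depend on the truncation.

Let $k$ be given by Lemma 3.5 for the second equation. If $|\zeta_1|\ge x^{L-k}$, then $\log|\zeta_1|=\mu+O(\log x)$ with $\mu$ real and nonzero. This is impossible, because $|\zeta_1|$ lies between two powers of $x$. Hence $\zeta_1=O(x^{L-k})$, and $V$ is expansible.

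*The new chart.* Substituting $v=g(x,u)+wV$ shows that $(u,V)$ is a chart. At $w=0$ its system is triangular. The new $\mathcal M$ has a submodule $\mathcal K$ with matrix $\widehat B-\omega$, and the quotient is the old $\mathcal T$. So the factors of $\mathcal T$ are kept and those of $\mathcal N$ are shifted by $-q$. In particular, the simple factor $q$ disappears at the first step and never returns.

Since $\widehat u$ is free, the new $\mathcal N$ is a quotient of $\mathcal K$. After $k$ steps its factors therefore have the form $q_j-kq$. None of these is decaying when $k$ is large. ∎

Fix such a chart. By Proposition 3.3 with $n=0$, *every* solution of $y'=F(x,0,y)$ with expansion $\widehat y$ is quasi-analytic.

### 5.2 Expansion in powers of $w$

Write $f\preceq w^c$ if $f=O(w^{c'})$ for every $c'<c$. Multiplication by powers of $x$ does not affect this relation.

**Lemma 5.2.** *Let $G$ have components in $\mathcal O(\widehat s,\widehat z)$, and let $s\sim\widehat s$ be a continuous germ. Suppose that the factors of $\partial_zG(x,\widehat s,\widehat z)$ have order at most $p$.*

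1. *If $\tilde z\sim\widehat z$ and $\tilde z'-G(x,s,\tilde z)\preceq w^c$ with $c>0$, then $z'=G(x,s,z)$ has a solution with $z-\tilde z\preceq w^c$.*
2. *There is $c_0$ such that two solutions with expansion $\widehat z$ coincide if their difference is $\preceq w^{c_0}$.*

*Proof.* Use the gauge and rescaling of Lemma 3.2, and the time $\tau=-\log w$. The equation for the difference $R$ becomes
$$dR/d\tau=LR+\rho(\tau,R)+\eta(\tau).$$
Here $L$ is constant, $\rho(\tau,0)=0$, the Lipschitz constant of $\rho$ on the unit ball tends to $0$, and $\eta=O(e^{-c'\tau})$ for all $c'<c$.

Choose $c_1\in(0,c)$ such that no eigenvalue of $-L$ has real part in $[c_1,c)$. Then $L$ has an exponential dichotomy, with the same projections, for each weight $e^{-c'\tau}$ with $c_1\le c'<c$. Perron's integral equation [CL, Ch. 13] gives a solution that is $O(e^{-c'\tau})$ for all these $c'$. This proves 1. Part 2 follows from Gronwall's inequality, with $c_0>\|L\|$. ∎

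Substituting $\sum_nY_nw^n$ into the equation of the chart gives
$$Y_0'=F(x,0,Y_0),\qquad Y_n'=\big(\partial_yF(x,0,Y_0)-n\omega\big)Y_n+F_n(x,Y_0,\dots,Y_{n-1}),\tag{8}$$
where $F_n$ is polynomial in $Y_1,\dots,Y_{n-1}$ with coefficients in $\mathcal O(\widehat y)$.

The $n$-th block has factors $\mu-nq\in\mathcal E$, where $\mu$ is a factor of $\mathcal M$. For $n\ge1$ these are nonzero, since $\mathcal M$ has no real decaying factor. So (8) has a unique formal solution $(\widehat Y_n)$ with $\widehat Y_0=\widehat y$. For any solution of (8) with this expansion, $y_N=\sum_{n\le N}Y_nw^n$ satisfies
$$y_N'-F(x,w,y_N)\preceq w^{N+1}.\tag{9}$$

**Lemma 5.3.** *There is a solution $(Y_n)$ of (8), with expansion $(\widehat Y_n)$, such that for every $N$ the tuple $(Y_0,\dots,Y_N)$ is quasi-analytic and $y-y_N\preceq w^{N+1}$.*

*Proof.* Let $c_0$ be given by Lemma 5.2 for the equation $y'=F(x,w,y)$. Fix $N_0\ge c_0$ such that the blocks of index $n>N_0$ have no decaying factor.

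Choose a maximal free subtuple $\widehat u_0$ of $\widehat Y_0$, and extend it to a maximal free subtuple $(\widehat u_0,\widehat u_1)$ of $(\widehat Y_0,\dots,\widehat Y_{N_0})$. On the invariant graph given by Lemma 3.1, the system reduces to an equation for $u_0$ and an equation
$$u_1'=G(x,u_0,u_1),\tag{10}$$
whose factors have order at most $p$. Every solution $Y_0\sim\widehat y$ is quasi-analytic. So any such $Y_0$, together with any solution $u_1\sim\widehat u_1$ of (10), determines a quasi-analytic solution $(Y_0,\dots,Y_{N_0})$.

Lemma 5.2, applied to $y$, gives $Y_0$ with $y-Y_0\preceq w$. The germ $u_0$ is smooth in a fractional power of $x$, up to a pole, so Fact C gives $u_1$ after rescaling. Thus $R=y-y_{N_0}\preceq w$.

Suppose that $R\preceq w^k$ with $1\le k\le N_0$. We improve the choice as follows. By (9),
$$\begin{aligned}(Y_0+R)'-F(x,0,Y_0+R)={}&\big[F(x,w,y_{N_0}+R)-F(x,w,y_{N_0})\big]\\&-\big[F(x,0,Y_0+R)-F(x,0,Y_0)\big]+\eta,\end{aligned}$$
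with $\eta\preceq w^{N_0+1}$. Since $y_{N_0}-Y_0\preceq w$, the right-hand side is $\preceq w^{k+1}$. So there is a solution $Y_0^*$ with $Y_0^*-Y_0-R\preceq w^{k+1}$.

Now $u_1$ solves (10), with $u_0^*$ in place of $u_0$, up to an error $\preceq w^k$. Lemma 5.2 gives an exact solution $u_1^*$ with $u_1^*-u_1\preceq w^k$. The resulting quasi-analytic tuple satisfies $Y_n^*-Y_n\preceq w^k$. Its error is
$$R^*=R-(Y_0^*-Y_0)-\sum_{n=1}^{N_0}(Y_n^*-Y_n)w^n\preceq w^{k+1}.$$
After finitely many steps we have $y-y_{N_0}\preceq w^{N_0+1}$.

For $n>N_0$, choose $Y_n$ by Fact C. The tuples remain quasi-analytic, by Proposition 3.3 applied to the subtuple $(Y_0,\dots,Y_{n-1})$. For $N>N_0$, (9) and Lemma 5.2(1) give a solution $\tilde y$ with $\tilde y-y_N\preceq w^{N+1}$. Then $\tilde y-y\preceq w^{N_0+1}$, so $\tilde y=y$ by Lemma 5.2(2). The estimates for $N<N_0$ follow by truncation. ∎

### 5.3 Proof of Theorem 2.2

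Each tuple $(Y_0,\dots,Y_N)$ is admissible and quasi-analytic, and its factors lie in $\mathcal E$. Its decaying factors have order $p$, and no two distinct ones are similar. By Lemma 3.2 and Theorem 2.1, it generates a polynomially bounded o-minimal expansion of $\mathbb R_{an}$. The union $\mathcal R$ of this increasing chain of structures has the same properties.

By Lemma 5.3 and (9), both $y-y_N$ and $y'-y_N'$ are $\preceq w^{N+1}$. The maps
$$h_N(x,s)=\Psi\Big(x,\ s,\ \sum_{n\le N}Y_n(x)s^n\Big)$$
therefore satisfy the hypothesis of Theorem 2.4. Hence $\mathbb R_{an,H}$ is o-minimal. ∎
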